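\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Gal}{Gal}

\title{\bf Monogenic abelian number fields\\ of given degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A number field is {\it monogenic} if its ring of integers has the form $\Z[\alpha]$. By a theorem of M.-N.~Gras, there are only finitely many monogenic abelian fields of degree $n\ge5$ when $n$ is prime to $6$. We prove the same finiteness for every odd $n\ge 5$ and for all even $n$ outside an explicit finite set. For cyclic fields we prove it for every $n$ not dividing $12$. We also list the monogenic imaginary abelian fields in which an odd prime ramifies over the maximal real subfield. This gives all monogenic imaginary cyclic fields which do not contain $\sqrt{-1}$.
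\end{abstract}

\section{Introduction}

M.-N.~Gras studied in \cite{Gr2,Gr3,Gr4} the abelian case of Hasse's problem, which asks for the number fields $K$ whose ring of integers $\OO_K$ equals $\Z[\alpha]$ for some $\alpha$. Such fields are called {\it monogenic}; the surveys \cite{Ga2} and \cite{N} describe the literature. She showed that a monogenic cyclic field of prime degree $\ge5$ is the maximal real subfield of a cyclotomic field, and that for $n\ge 5$ prime to $6$ there are only finitely many monogenic abelian fields of degree $n$.

Her method bounds a ramified prime in terms of $n$, unless its ramification index is $2$, $3$, $4$ or $6$. In small degrees the ramified primes are in fact unbounded. Every quadratic field is monogenic. So are the cyclic cubic fields defined by $X^3-tX^2-(t+3)X-1$ with $t^2+3t+9$ squarefree, and infinitely many biquadratic fields (see \cite{J}). The question is whether such families persist in higher degrees divisible by $2$ or $3$. Apart from the necessary conditions of \cite{Gr2,Gr4,GG}, the published results we know for these degrees deal with special classes, such as multiquadratic fields \cite{MN}, certain composita \cite{KKNU,KNSU}, and fields defined by trinomials or even polynomials \cite{J,K}.

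Our main theorem answers the question for all odd degrees and for all but finitely many even degrees.

\begin{thm}\label{T1}
Let $n\ge5$. There are only finitely many monogenic abelian fields of degree $n$ in each of the following cases:

{\rm (i)} $n$ is odd;

{\rm (ii)} $n>3\cdot2^{26}$;

{\rm (iii)} $n$ has a prime factor $\ge5$ and is divisible neither by $8$ nor by $27$.
\end{thm}

Thus $3$ is the only odd degree with infinitely many monogenic abelian fields. When the Galois group is prescribed, we can say more.

\begin{thm}\label{T2}
Let $G$ be a finite abelian group whose exponent does not divide $12$. Assume that its Sylow $2$-subgroup and its Sylow $3$-subgroup are each cyclic or elementary abelian. Then only finitely many monogenic fields are Galois over $\Q$ with group $G$.

In particular, if $n\nmid12$, there are only finitely many monogenic cyclic fields of degree $n$.
\end{thm}

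The proofs are not effective, and they leave finitely many groups undecided. Among these are the cyclic groups of orders $6$ and $12$; the first is mentioned as an open problem in \cite{K}.

For a large class of imaginary fields, the same lemmas yield a complete list in all degrees at once. We write $K^+$ for the maximal real subfield of $K$ and $\zeta_m$ for a root of unity of order $m$.

\begin{thm}\label{T3}
Let $K$ be an imaginary abelian field, and assume that $K/K^+$ is ramified above an odd prime $p$. Then $K$ is monogenic if and only if $K$ is quadratic or $K=\Q(\zeta_{p^k})$ for some $k\ge1$.
\end{thm}

This applies for instance to the compositum of $\Q(\zeta_p)$ with any real abelian field unramified at $p$; compare \cite{KKNU,KNSU}.

\begin{cor}\label{C}
An imaginary cyclic field of degree $>2$ not containing $\sqrt{-1}$ is monogenic if and only if it has the form $\Q(\zeta_{p^k})$ with $p$ an odd prime, or $\Q(\zeta_{2^k}-\zeta_{2^k}^{-1})$.
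\end{cor}

The condition on $\sqrt{-1}$ is automatic when the degree is divisible by $4$. In degree $4$ we recover the two fields found in \cite{Gr1}.

Given an infinite family of monogenic fields with group $G$, we study the subgroup $H$ generated by the inertia groups of the large primes. A congruence between norms shows that $H=G$ or $|H|\le12$. The index of $H$ is then bounded by means of a matrix of small rank whose entries off the diagonal are $S$-units. Alon and Solymosi \cite{AS} bound the size of such matrices in terms of their rank and the rank of the multiplicative group. We need a bound independent of the group, and we obtain one for infinite families in \S\ref{S3}.

\section{Differences of conjugates}\label{S2}

Throughout, $K\subset\mathbb C$ is an abelian field of degree $n$ with group $G$, and $\OO_K=\Z[\alpha]$. For a prime $p$, let $I_p$ be the inertia group and $e_p$ its order. Let $\fP_p$ be the product of the prime ideals above $p$; its norm is $p^{n/e_p}$. The groups $I_p$ generate $G$. Each $I_p$ is a quotient of $\Z_p^\times$. Hence it is cyclic for odd $p$, while $I_2$ is a $2$-group with a cyclic subgroup of index $\le2$.

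For $\sigma\ne1$ in $G$, put
$$
\delta_\sigma=\sigma\alpha-\alpha,\qquad N_\sigma=N_{K/\Q}(\delta_\sigma).
$$
Since $\delta_\sigma$ divides $\sigma x-x$ for all $x\in\OO_K$, we have
\begin{equation}\label{delta}
\delta_\sigma\OO_K=\prod_p\fP_p^{\,i_p(\sigma)},
\end{equation}
where $i_p(\sigma)$ is the number of indices $j\ge0$ such that $\sigma$ lies in the $j$-th lower ramification group at $p$. In particular this ideal is $G$-invariant and depends only on the group $\langle\sigma\rangle$, and $p\mid N_\sigma$ if and only if $\sigma\in I_p$.

The upper ramification groups are the images of the groups $1+p^j\Z_p$ \cite[Chapters IV and XV]{S}. This gives the following values when $I_p=\langle\sigma\rangle$ is cyclic of order $ep^k$, with $p\nmid e$.

\smallskip
(a) If the order of $\tau\in I_p$ is not a power of $p$, then $i_p(\tau)=1$.

(b) If $p$ is odd and $k\ge1$, then $i_p(\sigma^e)=e+1$.

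(c) If $p=2$ and $k\ge2$, then $i_2(\sigma)=3$ and $i_2(\sigma^2)=5$.

(d) If $p=2$ and $k=1$, then $i_2(\sigma)$ is $2$ or $3$ according as the $2$-part of the conductor of $K$ is $4$ or $8$.
\smallskip

Let $\fp\mid p$ be a prime ideal with uniformizer $\pi$. The map $\theta\colon I_p\to(\OO_K/\fp)^\times$, $\tau\mapsto\tau\pi/\pi$, is a homomorphism whose kernel is the Sylow $p$-subgroup of $I_p$, and
\begin{equation}\label{tame}
\tau x/x\equiv\theta(\tau)^{v_\fp(x)}\pmod\fp\qquad(\tau\in I_p,\ x\in K^\times).
\end{equation}

Part (i) of the next lemma is of the kind used by Ga\'al \cite{Ga1} for composita. Part (ii) is the congruence behind the method of Gras.

\begin{lem}\label{cong}
Let $\tau\in I_p$, $\tau\ne1$.

{\rm (i)} For $\sigma\notin I_p$ we have $N_{\sigma\tau}\equiv N_\sigma\pmod p$.

{\rm (ii)} Let $\zeta=\theta(\tau)$, and let $a\ge1$ satisfy $\tau^a\ne1$. Then
$$
N_{\tau^a}/N_\tau\equiv(1+\zeta+\cdots+\zeta^{a-1})^n\pmod\fp .
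$$
The left-hand side is $\pm1$ if $a$ is prime to the order of $\tau$.
\end{lem}

\begin{proof}
(i) The number $\delta_{\sigma\tau}-\delta_\sigma=\sigma\delta_\tau$ lies in the $G$-invariant ideal $\fP_p$.

(ii) For $g\in G$ and $x=g\delta_\tau$, we have $g(\delta_{\tau^a}/\delta_\tau)=\sum_{j=0}^{a-1}\tau^jx/x$. By (a), either $v_\fp(x)=1$ or $\zeta=1$. In both cases \eqref{tame} gives $\tau^jx/x\equiv\zeta^j$, and we multiply over $g$. The last assertion follows from \eqref{delta}.
\end{proof}

\begin{lem}\label{two}
If the exponent of $G$ divides $12$, then $n\le2^{15}$. If it equals $3$, then $n=3$.
\end{lem}

\begin{proof}
By \eqref{delta}, the conjugates of $\alpha$ occupy $n/e_2$ classes modulo a prime above $2$. The residue degree divides the exponent of $G$. Hence $n\le8\cdot2^{12}$ in the first case, and $n\le 2^3$ in the second.
\end{proof}

The last lemma rests on the classical count of invariant principal ideals in a cyclic field (compare \cite{Z}).

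\begin{lem}\label{amb}
Let $L\subset K$ be a cyclic field of degree $d$, with $\gcd(d,n/d)=1$ and with ramification indices $e_p(L)$. The vectors
$$
w(\sigma)=\bigl(i_p(\sigma)\bmod e_p(L)\bigr)_p\in\bigoplus_p\Z/e_p(L)\Z\qquad(\sigma\in G,\ \sigma\neq1)
$$
generate a group of order at most $2d$. This order is at most $d$ if $L$ is imaginary.
\end{lem}

\begin{proof}
Let $\Gamma=\Gal(L/\Q)$ and $E=\OO_L^\times$. The direct sum is the group of $\Gamma$-invariant fractional ideals of $L$ modulo those coming from $\Q$. By Hilbert's Theorem 90, the principal ideals form a subgroup isomorphic to $H^1(\Gamma,E)$. The formula for the Herbrand quotient of $E$ \cite[Chapter IX]{Lg} gives
$$
|H^1(\Gamma,E)|=d\,[\{\pm1\}:N_{L/\Q}E]/e_\infty,
$$
where $e_\infty$ is $2$ if $L$ is imaginary and $1$ otherwise. The ideal generated by $N_{K/L}(\delta_\sigma)$ corresponds to the vector $(c_pi_p(\sigma))_p$, with $c_p=(n/d)e_p(L)/e_p$. As $c_p$ divides $n/d$, multiplication by $(c_p)_p$ is an automorphism of the direct sum.
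\end{proof}

\section{Matrices of $S$-units}\label{S3}

Let $F$ be a number field and $S$ a finite set of prime numbers. An algebraic number is an {\it $S$-integer} if it is integral over $\Z[1/p:p\in S]$, and an {\it $S$-unit} if its inverse is also an $S$-integer. We use two consequences of the Subspace Theorem.

\smallskip
\noindent$\bullet$ {\it The $S$-unit theorem} (Evertse, van der Poorten and Schlickewei; see \cite[Chapter 6]{EG}). The equation $x_1+\cdots+x_s=1$ has only finitely many solutions in $S$-units of $F$ with no vanishing subsum.

\noindent$\bullet$ {\it Laurent's theorem} \cite{La}. The Zariski closure of any subset of a finitely generated subgroup of $(\overline\Q^\times)^s$ is a finite union of translates of subtori.
\smallskip

We denote by $A\circ B$ the entrywise product of two matrices. It is a submatrix of $A\otimes B$, so $\rk(A\circ B)\le\rk A\cdot\rk B$.

\begin{prop}\label{mat}
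Let $r\ge1$. For $\nu\ge1$, let $x_\nu\in F^\times$, and let $A_\nu$, $B_\nu$ be square matrices of a fixed size whose nonzero entries are $S$-units of $F$, with $A_\nu\circ B_\nu=0$. Assume that

{\rm (i)} $\rk(A_\nu+x_\nu B_\nu)\le r$;

{\rm (ii)} $B_\nu$ has an invertible diagonal submatrix of order $2r+1$;

{\rm (iii)} $\rk(B_\nu\circ B_\nu)>r^2$.

\noindent Then only finitely many prime ideals $\fq$ of $F$ satisfy $v_\fq(x_\nu)>0$ for some $\nu$.
\end{prop}

\begin{proof}
Suppose not. After passing to a subsequence, we have distinct primes $\fq_\nu$, not above $S$, with $v_{\fq_\nu}(x_\nu)>0$. We may also assume that the positions of the nonzero entries, and that of the submatrix in (ii), do not depend on $\nu$. The pairs $P=(A,B)$ over $\overline\Q$ having nonzero entries exactly in these positions form a torus $\mathbb T$, which contains the points $P_\nu=(A_\nu,B_\nu)$.

Let $X\subset\mathbb T$ be the set of pairs such that $\rk(A+xB)\le r$ for some $x\in\overline\Q$. Write $A_*$, $B_*$ for the submatrices in the position given by (ii). Any such $x$ satisfies
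\begin{equation}\label{monic}
\det(x\,\mathrm{Id}+B_*^{-1}A_*)=0,
\end{equation}
a monic equation whose coefficients are Laurent polynomials over $\Z$ in the coordinates of $\mathbb T$. Thus $X$ is the image of a finite morphism, and is closed.

Choose $Y\subset X$ minimal among the closed sets which contain $P_\nu$ for infinitely many $\nu$, and keep only these $\nu$, renumbered. Then $Y$ is irreducible, and a proper closed subset of $Y$ contains $P_\nu$ for only finitely many $\nu$. By Laurent's theorem, $Y$ is a translate of a subtorus. Therefore
$$
\iota\colon P\longmapsto P_1^2P^{-1}
$$
is an involution of $Y$. Write $\iota(P_\nu)=(A'_\nu,B'_\nu)$. This point lies in $X$, so there is $x'_\nu$ with $\rk(A'_\nu+x'_\nu B'_\nu)\le r$. Its coordinates are $S$-units, so $x'_\nu$ is an $S$-integer by \eqref{monic}.

The closed set $Y_0=\{(A,B)\in Y:\rk A\le r\}$ does not contain $P_1$, because $\rk A_1\ge\rk B_1-r>r$. Hence $P_\nu\notin\iota(Y_0)$ for large $\nu$, and then $x'_\nu\ne0$.

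Now the matrix
$$
(A_\nu+x_\nu B_\nu)\circ(A'_\nu+x'_\nu B'_\nu)=A_1\circ A_1+x_\nu x'_\nu\,(B_1\circ B_1)
$$
has rank at most $r^2$. By (iii), some minor of order $r^2+1$ of $A_1\circ A_1+z(B_1\circ B_1)$ is a nonzero polynomial in $z$. So $x_\nu x'_\nu$ takes only finitely many values. For large $\nu$ this number is nonzero and has positive valuation above $\fq_\nu$, a contradiction.
\end{proof}

\section{The subgroup $H$}\label{S4}

In this section we fix $G$ and assume that there is an infinite sequence of distinct monogenic fields $K$, each with an identification of $\Gal(K/\Q)$ with $G$. We omit the index of the sequence, and we pass to subsequences freely.

For a cyclic subgroup $I\ne1$ of $G$, let $f_I$ be the product of the primes $p\nmid n$ with $I_p=I$. We may assume that each $f_I$ is constant or tends to infinity. In the second case we call $I$ {\it unbounded}; the largest prime factor $q_I$ of the squarefree number $f_I$ then tends to infinity. Let $H$ be the subgroup generated by the unbounded subgroups. Let $S$ be the set of primes which divide $n$ or one of the constant $f_I$.

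A field of degree $\le n$ has a discriminant whose $S$-part is bounded in terms of $n$ and $S$. By Hermite's theorem, only finitely many such fields are unramified outside $S$. Hence $H\ne1$, and we may assume that the field $F=K^H$ is constant. For $\sigma\notin H$, the number $\delta_\sigma$ is an $S$-unit by \eqref{delta}, and $N_\sigma$ is bounded because it divides the discriminant of $K$.

We begin with the argument of Gras.

\begin{lem}\label{gras}
An unbounded subgroup has order $2$, $3$, $4$ or $6$. Hence the exponent of $H$ divides $12$.
\end{lem}

\begin{proof}
Let $I$ be unbounded of another order $e$, and choose $a$ prime to $e$ with $1<a<e-1$. By Lemma \ref{cong}(ii), $q_I$ divides the resultant of $(1+X+\cdots+X^{a-1})^{2n}-1$ and the $e$-th cyclotomic polynomial. This resultant is nonzero, since $|1+X+\cdots+X^{a-1}|>1$ at $X=\exp(2\pi i/e)$. So $q_I$ is bounded, which is absurd.
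\end{proof}

Let us call a prime $p$ {\it outer} if $I_p\not\subset H$.

\begin{prop}\label{outer}
Assume that the exponent of $G$ does not divide $12$. Then, apart from finitely many terms of the sequence, the inertia groups of the outer primes all contain $H$, and they generate $G$. Consequently $|H|\le12$, and $H$ is cyclic unless $G$ is a $2$-group.
\end{prop}

\begin{proof}
By Lemma \ref{gras} we have $H\ne G$, so outer primes exist. Let $\sigma\notin H$, and let $\tau$ belong to an unbounded subgroup $I$. The integers $N_{\sigma\tau}$ and $N_\sigma$ are bounded, and they are congruent modulo $q_I$ by Lemma \ref{cong}(i). So they are eventually equal. It follows that $N_\sigma$ depends only on the coset $\sigma H$.

If $p$ is outer and $\sigma\in I_p\setminus H$, then $p\mid N_{\sigma h}$ for all $h\in H$. Thus $\sigma H\subset I_p$, and $H\subset I_p$. The other inertia groups lie in $H$, so the outer ones generate $G$. If some outer prime is odd, $H$ is cyclic of order dividing $12$. Otherwise $G=I_2$ and $|H|\le8$.
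\end{proof}

\begin{prop}\label{index}
We have $[G:H]\le4^{|H|}$. If $|H|=3$, then $n\le64$.
\end{prop}

\begin{proof}
Put $r=2^{|H|}$ and $m=[G:H]$. Consider the matrix $M$ indexed by $G\times G$ with entries
$$
M(g,g')=N_{K/F}(g'\alpha-g\alpha)=\prod_{h\in H}(hg'\alpha-hg\alpha).
$$
Expanding the product writes $M$ as a sum of $r$ matrices of rank $\le1$, so $\rk M\le r$. The entry $M(g,g')$ is an $S$-unit of $F$ when $gH\ne g'H$.

Take $\tau\ne1$ in an unbounded subgroup $I$, and put $x=N_{K/F}(\delta_\tau)$. This number is divisible by the primes of $F$ above $q_I$. We have $M(g,g\tau)=gx=\varepsilon_gx$, where $\varepsilon_g$ is a unit of $F$ by \eqref{delta}.

Let $g_1,\dots,g_m$ represent $G/H$. The submatrix $(M(g_i,g_j\tau))_{i,j}$ is $A+xB$, where $A$ is its off-diagonal part and $B=\mathrm{diag}(\varepsilon_{g_i})$. If $m>r^2$, then also $m\ge2r+1$, and Proposition \ref{mat} contradicts $q_I\to\infty$.

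Now let $|H|=3$, so that $r=8$, and suppose $n>64$. We write $M$ itself as $A+xB$, where $A$ collects the entries with $gH\ne g'H$. Since $\delta_{\tau^2}=-\tau^2\delta_\tau$, the matrix $B$ is block diagonal, with blocks
$$
\varepsilon_{g_i}\begin{pmatrix}0&1&-1\\-1&0&1\\1&-1&0\end{pmatrix}.
$$
Hence $B\circ B$ has rank $n>r^2$, and $B$ has an invertible diagonal submatrix of order $m\ge22$. Proposition \ref{mat} gives the same contradiction.
\end{proof}

\begin{prop}\label{ordertwo}
If $|H|=2$, then the exponent of $G$ divides $12$.
\end{prop}

\begin{proof}
Write $H=\{1,\tau\}$, $f=f_H$ and $\tilde x=\tau x$. For $g,g'\in G$, put $x=g\alpha$, $y=g'\alpha$ and
$$
\lambda(g,g')=\frac{(x-y)(\tilde x-\tilde y)}{(x-\tilde x)(y-\tilde y)}\in F.
$$
Direct calculation gives, for $\gamma\in G$,
\begin{equation}\label{sym}
\lambda(g',g)=\lambda(g,g'),\quad\lambda(g,g'\tau)=1-\lambda(g,g'),\quad\gamma\lambda(g,g')=\lambda(\gamma g,\gamma g'),
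\end{equation}
and also
\begin{equation}\label{gram}
1-2\lambda(g,g')=\frac{(x+\tilde x)(y+\tilde y)-2x\tilde x-2y\tilde y}{(x-\tilde x)(y-\tilde y)}.
\end{equation}

Let $gH\ne g'H$, and write $\lambda=\lambda(g,g')$, $\mu=1-\lambda$. By \eqref{delta}, $(x-\tilde x)(y-\tilde y)$ is $f$ times an $S$-unit. So $f\lambda$ and $f\mu$ are $S$-units of $F$. In particular $\lambda$ has negative valuation above $q_H$, and therefore
\begin{equation}\label{moves}
\text{$\lambda/\mu$ takes each value only finitely often along the sequence.}
\end{equation}
Since $f$ is rational, we have for $\gamma\in G$ the equation in $S$-units
$$
f\lambda+f\mu-\gamma(f\lambda)-\gamma(f\mu)=0 .
$$
By \eqref{moves} and the $S$-unit theorem, a sum of two of its terms eventually vanishes. Hence $\gamma\lambda\in\{\lambda,1-\lambda\}$, and so $\gamma^2\lambda=\lambda$.

Suppose that $\gamma^{12}\ne1$, and put $\sigma=\gamma^2$. Then $\sigma$ fixes every $\lambda(g,g')$. As $\sigma^6\ne1$, the order of $\sigma$ in $G/H$ is neither $1$ nor $3$. If it is $2$, then $\sigma^2=\tau$, and \eqref{sym} gives
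$$
\lambda(1,\sigma)=\lambda(\sigma,\tau)=1-\lambda(1,\sigma),
$$
contrary to \eqref{moves}. So this order is at least $4$.

For $j=1,2,3$, put $\lambda_j=\lambda(1,\sigma^j)$ and $\mu_j=1-\lambda_j$. By \eqref{gram}, the matrix $(1-2\lambda(\sigma^i,\sigma^j))_{0\le i,j\le3}$ has rank at most $3$. It is a symmetric Toeplitz matrix with diagonal entries $1$, and its determinant equals
$$
16\bigl(\lambda_1\lambda_3-(\lambda_2-\lambda_1)^2\bigr)\bigl(\mu_1\mu_3-(\mu_2-\lambda_1)^2\bigr).
$$
One factor vanishes. So there is $\kappa\in\{\lambda_2,\mu_2\}$ such that, with $D=\kappa-\lambda_1$, the number $fD$ is an $S$-unit. Then
$$
\frac\kappa D-\frac{\lambda_1}D=1\qquad\text{and}\qquad\frac{\mu_1}D-\frac{1-\kappa}D=1
$$
are equations in $S$-units of $F$. Thus $\lambda_1/\mu_1$ lies in a finite set, contrary to \eqref{moves}.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

We assume that infinitely many monogenic fields have group $G$, and we keep the notation of \S\ref{S4}. We denote by $G_\ell$ the Sylow $\ell$-subgroup of $G$.

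\begin{proof}[Proof of Theorem \ref{T2}]
If $G$ is a $2$-group, its exponent is at least $8$, so it is cyclic by hypothesis. Hence Proposition \ref{outer} shows that $H$ is cyclic in all cases. By Lemma \ref{gras} and Proposition \ref{ordertwo}, some unbounded subgroup $I$ has order divisible by $b$, where $b=3$ or $b=4$. Let $\ell$ be the prime dividing $b$.

We claim that $G_\ell$ is cyclic. For $\ell=2$ this follows from the hypothesis, as $G_2$ has an element of order $4$. For $\ell=3$, the inertia group of an outer prime contains $I$, so this prime is odd and its inertia group is cyclic. If $G_3$ is elementary abelian, all these groups have the same Sylow $3$-subgroup as $I$. They generate $G$, so $|G_3|=3$. The claim follows.

Let $L$ be the subfield of $K$ of degree $d=|G_\ell|$. Since $G_\ell$ is cyclic, some outer prime $p$ satisfies $G_\ell\subset I_p$. The group $I_p$ is cyclic, because $p=2$ forces $I_p=G_\ell$. Let $\sigma$ generate it; then $\sigma\notin H$. By (a) we have $i_p(\sigma)=1$, unless $p=\ell$ and $I_p=G_\ell$. In that case (b) and (c) give $i_p(\sigma)=2$ if $\ell=3$, and $i_p(\sigma)=3$ if $\ell=2$. So $i_p(\sigma)$ is always prime to $\ell$.

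Therefore the vector $w(\sigma)$ of Lemma \ref{amb} has order $d$, and its coordinate at $q_I$ is $0$. For $\tau\ne1$ in $I$, the coordinate of $w(\tau)$ at $q_I$ is $1\in\Z/b\Z$. The two vectors generate a group of order at least $bd>2d$, contrary to Lemma \ref{amb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
It suffices to treat each group $G$ of order $n$. Case (iii) follows from Theorem \ref{T2}.

For (ii), Lemma \ref{two} shows that the exponent of $G$ does not divide $12$. Propositions \ref{outer} and \ref{index} then give
$$
n\le|H|\cdot4^{|H|}\le12\cdot4^{12}=3\cdot2^{26},
$$
a contradiction.

Finally let $n\ge5$ be odd. By Lemma \ref{two}, the exponent of $G$ does not divide $12$. By Proposition \ref{outer} and Lemma \ref{gras} we have $|H|=3$, so $n\le64$ by Proposition \ref{index}. By Theorem \ref{T2}, $G_3$ is neither cyclic nor elementary abelian. The only group left is $G=\Z/9\Z\times\Z/3\Z$.

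The inertia groups of the outer primes are then cyclic of order $9$, and at least two of them are distinct. By Lemma \ref{nineteen} below, the outer primes are $3$ and $19$, with $I_3\ne I_{19}$. Let $\sigma$ generate $I_3$ and let $\tau$ generate $I_{19}$. From \eqref{delta} and (b) we get $N_\sigma=\pm3^6$. The element $\sigma\tau$ lies neither in $I_3$ nor in $I_{19}$, hence in no inertia group, so $N_{\sigma\tau}=\pm1$. Lemma \ref{cong}(i) gives $3^6\equiv\pm1\pmod{19}$, whereas $3^6\equiv7\pmod{19}$.
\end{proof}

\section{Proof of Theorem \ref{T3} and Corollary \ref{C}}

The fields listed in the two statements are known to be monogenic; for $\Q(\zeta_{2^k}-\zeta_{2^k}^{-1})$ see \cite{Gr2} or \cite{KNSU}. Conversely, let $K$ be imaginary and monogenic of degree $n>2$, and let $c\in G$ be complex conjugation. The extension $K/K^+$ is ramified above $p$ if and only if $c\in I_p$.

\subsection{Total ramification}

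As in Robertson's work on cyclotomic fields \cite{R}, we attach to two distinct conjugates $x,y$ of $\alpha$ the number
$$
s(x,y)=(x-y)/(\bar x-\bar y).
$$
It is a unit by \eqref{delta}, and all its conjugates have modulus $1$. So it is a root of unity. If $c\in I_p$, then \eqref{tame} gives $s(x,y)\equiv\pm1$ modulo a prime above $p$, with the plus sign if $x-y$ is prime to $p$. In that situation the order of $s(x,y)^2$ is a power of $p$, and so is the order of $s(x,y)$ if $x-y$ is prime to $p$.

\begin{lem}\label{line}
If $s(x,y)=\pm1$ for all $x,y$, then $\delta_c$ divides $2\delta_\sigma$ for all $\sigma\ne1$.
\end{lem}

\begin{proof}
Any two conjugates are joined by a horizontal or a vertical line. A triangle needs three directions, so the conjugates are collinear. Their line contains $\alpha$ and $\bar\alpha$, so it is vertical, and $t=\alpha+\bar\alpha$ is rational. From $\delta_c=t-2\alpha$ we get $2\delta_\sigma=\delta_c-\sigma\delta_c$, and $\delta_c$ divides $\sigma\delta_c$ by \eqref{delta}.
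\end{proof}

\begin{prop}\label{total}
If $p$ is odd and $c\in I_p$, then $I_p=G$.
\end{prop}

\begin{proof}
If $c\in I_q$ for some $q\ne p$, then every $s(x,y)^2$ equals $1$, and Lemma \ref{line} gives the result. So assume that there is no such $q$, and that $I_p\ne G$.

Let $q$ be any prime with $I_q\not\subset I_p$, and let $\tau\in I_q\setminus I_p$. As $c\tau\notin I_p\cup I_q$, the number $u=\tau\alpha-\bar\alpha=c\delta_{c\tau}$ is prime to $pq$. Thus the order of $s=u/\bar u$ is a power of $p$. Modulo $\fP_q$ we have $u\equiv\alpha-\bar\alpha\equiv-\bar u$, so the order of $-s$ is a power of $q$. This forces $q=2$ and $s=1$. The equality $u=\bar u$ means that $\tau\delta_c=-\delta_c$.

The only element of order $2$ in $I_p$ is $c$, so $I_2\cap I_p=1$. Every $\tau\ne1$ in $I_2$ therefore sends $\delta_c$ to $-\delta_c$, whence $I_2=\{1,\tau\}$ and $G=I_p\times I_2$. The fixed field of $I_p$ is real quadratic and ramified only at $2$, so it is $\Q(\sqrt2)$. By (d), $i_2(\tau)=3$. Hence $\fP_2^3$ divides $\delta_\tau+c\delta_\tau=2u$. This is impossible, because $2\OO_K=\fP_2^2$ and $u$ is prime to $2$.
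\end{proof}

\subsection{Proof of Theorem \ref{T3}}

By Proposition \ref{total}, $G=I_p$ is cyclic. Let $\sigma$ be a generator, and write $n=ep^k$ with $e\mid p-1$. As $n$ is even, $i_p(\sigma)=1$. We apply Lemma \ref{amb} with $L=K$. The vector $w(\sigma)$ has order $n$, so every $w(\tau)$ is a multiple of it. Reading off the multiplier at $p$, we get
\begin{equation}\label{mult}
i_q(\tau)\equiv i_p(\tau)\,i_q(\sigma)\pmod{e_q}\qquad\text{for all primes $q$ and all $\tau\ne1$.}
\end{equation}
The same holds with any odd totally ramified prime in place of $p$.

If $q$ is ramified but not totally ramified, then $i_q(\sigma)=0$, so $e_q$ divides $i_q(\tau)$ for a generator $\tau$ of $I_q$. By (a)--(d), this requires
\begin{equation}\label{four}
q=2,\qquad I_2=\{1,c\},\qquad i_2(c)=2.
\end{equation}

If $q<q'$ are both totally ramified, then neither divides $n$. Indeed $n$ divides $(q-1)q^j$ for some $j$, so $q'\nmid n$, and $i_{q'}(\tau)=1$ for all $\tau\ne1$. By \eqref{mult} with $q'$ in place of $p$, the function $i_q$ is constant modulo $n$. If $q$ divided $n$, this would contradict (a)--(c).

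We now show that $e=p-1$. Note that all the $N_\tau$ are positive. If $k\ge1$, Lemma \ref{cong}(ii) for an element of order $p$ gives $a^n\equiv1\pmod p$ for $1\le a<p$, so $e=p-1$.

Let $k=0$. By the two preceding observations, $N_\tau=N_\sigma$ for $\tau\ne1,c$, and $N_c/N_\sigma$ is $1$ or $2^n$. The element $\zeta=\theta(\sigma)$ has order $n$ and lies in $\mathbb F_p$. If $n=4$, Lemma \ref{cong}(ii) shows that $(1+\zeta)^4=-4$ equals $1$ or $16$ in $\mathbb F_p$, so $p=5$. If $n\ge6$, the same lemma shows that
$$
(X-1)^n-X^n+1-(\zeta-1)^n\in\mathbb F_p[X]
$$
vanishes at all $n$-th roots of unity other than $\pm1$. It is thus the product of $X^{n-2}+X^{n-4}+\cdots+1$ and a linear polynomial, and its coefficients of $X^{n-1}$ and $X^{n-3}$ agree. So $p$ divides
$$
\binom n3-n=\frac{n(n-4)(n+1)}6.
$$
Since $p>n$, we get $p=n+1$.

It follows that $p$ is the only totally ramified prime. For $k\ge1$ this holds because $p\mid n$, and for $k=0$ because any other such prime would also equal $n+1$. By \eqref{four} and (d), $K$ is defined by a Dirichlet character $\chi$ or $\chi\chi_4$, where $\chi$ has order $(p-1)p^k$ and conductor a power of $p$, and $\chi_4$ has conductor $4$. The character $\chi$ defines $\Q(\zeta_{p^{k+1}})$ and is odd. Hence $\chi\chi_4$ is even, and $K=\Q(\zeta_{p^{k+1}})$. \qed

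\subsection{Proof of Corollary \ref{C}}

Let $K$ be cyclic with $\sqrt{-1}\notin K$. By Theorem \ref{T3}, we may assume that $e_p$ is odd for every odd $p$. The largest subfield $L$ of $2$-power degree is then imaginary, cyclic, ramified only at $2$, and different from $\Q(\sqrt{-1})$. So $L=\Q(\pi)$ with $\pi=\zeta_{2^k}-\zeta_{2^k}^{-1}$ and $k\ge3$.

In particular $c\in I_2$, so the order of each $s(x,y)$ is a power of $2$, and $s(x,y)=\pm1$. The number $\pi$ is a uniformizer of $K$ above $2$, and $\bar\pi=-\pi$. Hence $i_2(c)$ is the valuation of $2\pi$, namely $e_2+1$. Lemma \ref{line} gives $i_2(\sigma)\ge1$ for all $\sigma\ne1$. Thus $G=I_2$ and $K=L$. \qed

\section{A computation in degree $27$}

It remains to prove the lemma used for Theorem \ref{T1}(i).

\begin{lem}\label{nineteen}
Let $K$ be a monogenic abelian field of degree $27$, and let $p\ne3$ be a prime with $e_p=9$. Then $p=19$.
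\end{lem}

\begin{proof}
We have $p\equiv1\pmod9$. Apply Lemma \ref{cong}(ii) with $a=2$ to each generator of $I_p$. We get $(1+\zeta)^{27}=\pm1$ for every $\zeta$ of order $9$ in $\mathbb F_p^\times$. The three elements $\eta=\zeta+\zeta^{-1}=\zeta^{-1}(1+\zeta^2)$ therefore satisfy $\eta^{27}=\pm1$. They are the roots of $X^3-3X+1$, so their product is $-1$, and the sum of their $27$-th powers is $1$ or $-3$.

This sum is the reduction of the corresponding power sum $t\in\Z$ of the complex roots. Summing $(z+z^{-1})^{27}$ over all complex $z$ with $z^9=1$ gives
$$
2^{27}-2+2t=9\left(2+2\binom{27}9\right),\qquad\binom{27}9=4686825 .
$$
Hence $t=-24927429$. We have the factorizations into primes
$$
t+3=-2\cdot3^7\cdot41\cdot139,\qquad t-1=-2\cdot5\cdot11\cdot19\cdot11927,
$$
and $19$ is the only factor congruent to $1$ modulo $9$.
\end{proof}

\end{document}
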